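\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx,amsmath,amssymb,array}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}
\title{Richter's question for distal and PI systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A$ of integers is an $R$-sequence for a minimal system if some point has a dense orbit along $A$. We prove that $R$-sequences lift through every PI extension which does not enlarge the maximal equicontinuous factor. Hence a minimal PI system has the same $R$-sequences as its maximal equicontinuous factor. This answers Richter's question positively for all PI systems, and in particular for distal systems, where Guo, Qiu, Xu and Ye had predicted this answer.

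We also prove a version of all orders. In a minimal PI action of $\Z^k$, every non-empty set of polynomial multiple return times contains a nil-Bohr set. For arithmetic progressions of length $d+1$ it contains one of step $d$. Finally, we show that the ergodic counterpart of Richter's question has a positive answer for measurably distal systems, and that systems of zero entropy determine the strongly Poincar\'e sequences.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a {\it system} is a compact metric space with an action of $G=\Z^k$ by homeomorphisms $T^g$, $g\in G$. When $k=1$ we write it as $(X,T)$.

\subsection{Motivations}
Let $(X,T)$ be minimal. For non-empty open $U,V\subset X$ put
\[N(U,V)=\{n\in\Z:U\cap T^{-n}V\neq\emptyset\}.\]
An old problem is to decide how far these sets are governed by rotations. {\it Katznelson's question} \cite{Ka01} asks whether $N(U,U)$ is always a Bohr neighborhood of $0$. Host, Kra and Maass \cite{HKM16} proved this for nilsystems and showed that recurrence lifts through proximal extensions. Glasscock, Koutsogiannis and Richter \cite{GKR22} treated certain towers of skew products. Neither result covers a general distal extension.

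\medskip
There is a parallel problem for dense orbits. A set $A\subset\Z$ is an {\it $R$-sequence for $(X,T)$} if $\{T^nx:n\in A\}$ is dense for some $x\in X$. {\it Richter's question} asks whether an $R$-sequence for all minimal equicontinuous systems is one for all minimal systems. It was studied by Guo, Qiu, Xu and Ye \cite{GQXY}. In their notation, $\F_{R_e}$ and $\F_{R_d}$ are the families of subsets of $\N$ which are $R$-sequences for all minimal equicontinuous, respectively distal, systems. They predicted that $\F_{R_e}=\F_{R_d}$ \cite[Section 4.4]{GQXY}, and singled out nilsystems as a first case \cite[Question 4]{GQXY}. They also raised the corresponding problem for measurably distal systems \cite[Section 7.2]{GQXY}.

\medskip
Problems of higher order were introduced by Huang, Shao and Ye \cite{HSY16}. They deduced from \cite{BHK05} that
\[\{n\in\Z:U\cap T^{-n}U\cap\cdots\cap T^{-dn}U\ne\emptyset\}\]
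contains a nil-Bohr neighborhood of $0$ of step $d$ up to a set of density zero, and asked if the exceptional set is needed. Alweiss \cite{Al25} showed that it is. The structure theorems for polynomial return times in \cite{GKLMRR,Ko26} also allow an exceptional set, which is only known not to be piecewise syndetic. A sparse sequence may lie entirely inside such a set, so these theorems do not give dense orbits along it.

\subsection{Main results}
We work with {\it PI extensions}, which are built from proximal and distal extensions by inverse limits and factors (see Subsection \ref{ss-PI}). A minimal system is PI if it is a PI extension of a point. All minimal distal and point-distal systems are PI. Our first result is a lifting theorem over an arbitrary minimal base.

\begin{thma}\label{thma}
Let $\pi:(X,T)\to(Y,T)$ be a PI extension of minimal systems. Assume that the factor map from $X$ onto its maximal equicontinuous factor $X_{eq}$ factors through $\pi$. Then for all non-empty open $U_0,U_1\subset X$ there are non-empty open $V_0,V_1\subset Y$ with
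\[N(V_0,V_1)\subset N(U_0,U_1).\]
Consequently $X$ and $Y$ have the same $R$-sequences.
\end{thma}

Taking $Y=X_{eq}$ proves the prediction of \cite{GQXY}, one system at a time, and answers \cite[Question 4]{GQXY}.

\medskip
\noindent{\bf Corollary A-1.} {\it Let $(X,T)$ be a minimal PI system, and let $X_{eq}$ be the rotation by $\alpha$ on the compact abelian group $K$. Then $A$ is an $R$-sequence for $(X,T)$ if and only if $A\alpha$ is dense in $K$. In particular $\F_{R_e}=\F_{R_d}$.}

\medskip
It is suggested in \cite[Section 5]{GQXY} that a sequence along which the mean ergodic theorem holds in all totally ergodic systems should be an $R$-sequence for all totally minimal systems. For PI systems this is true.

\medskip
\noindent{\bf Corollary A-2.} {\it A set $A$ is an $R$-sequence for all totally minimal PI systems if and only if $A\alpha$ is dense in $\T^l$ for every $l\in\N$ and every $\alpha$ generating a dense subgroup of $\T^l$. This holds if the mean ergodic theorem along $A$ is valid for totally ergodic systems.}

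\medskip
We turn to higher orders. A {\it pattern} is a tuple $p=(p_0,\ldots,p_d)$ of polynomial maps $p_i:\Z\to G$ with $d\geq1$ and $p_0=0$. A {\it box} is a product $U=U_0\times\cdots\times U_d$ of open subsets of $X$. Its {\it return set} is
\[N_p(U)=\Big\{n\in\Z:\bigcap_{i=0}^dT^{-p_i(n)}U_i\neq\emptyset\Big\}.\]
The {\it Nil$_s$ topology} on $\Z$ is generated by the visiting times of points of $s$-step nilsystems to open sets. Allowing all $s$ gives the {\it nil-Bohr topology}.

\begin{thma}\label{thmb}
Let $X$ be a minimal PI system for $G=\Z^k$, let $p$ be a pattern and let $U$ be a box. Then, in the nil-Bohr topology, $N_p(U)$ is contained in the closure of its interior. In particular, $N_p(U)$ is either empty or contains a non-empty nil-Bohr open set.

If $k=1$ and $p(n)=(0,n,\ldots,dn)$, the same holds in the Nil$_d$ topology.
\end{thma}

So for PI systems the exceptional set of \cite{HSY16} disappears once the nil-Bohr set may be translated. The translation is necessary, because Alweiss's counterexample comes from a distal system (Example \ref{ex-al}). In terms of orbits we get the following.

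\medskip
\noindent{\bf Corollary B-1.} {\it Let $A\subset\Z$.
\begin{enumerate}
\item If $A$ is dense in the nil-Bohr topology, then every minimal PI system for $\Z^k$ has a dense $G_\delta$ set of points $x$ such that for every pattern $p$
\begin{equation}\label{eq-orb}
\ol{\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in A\}}=\ol{\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in\Z\}}.
\end{equation}
\item Let $p(n)=(0,n,\ldots,dn)$. Then \eqref{eq-orb} holds on a dense $G_\delta$ subset of every minimal PI system $(X,T)$ if and only if $A$ is dense in the Nil$_d$ topology.
\end{enumerate}}

\medskip
Finally, let $(X,\mu,T)$ be an ergodic invertible measure preserving system on a standard probability space. We call $A$ {\it strongly Poincar\'e} for it if, whenever $\mu(C)\mu(D)>0$, some $a\in A$ satisfies $\mu(C\cap T^{-a}D)>0$.

\begin{thma}\label{thmc}
Let $A\subset\Z$.
\begin{enumerate}
\item $A$ is strongly Poincar\'e for an ergodic measurably distal system with Kronecker factor $(K,\alpha)$ if and only if $A\alpha$ is dense in $K$.
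\item If $A$ is strongly Poincar\'e for all ergodic systems of zero entropy, then it is so for all ergodic systems.
\end{enumerate}
\end{thma}

Part (1) answers the question in \cite[Section 7.2]{GQXY}. As noted there, the case of nilsystems follows from \cite{ARS24}.

\begin{rem}
The proofs use several earlier ideas. The behavior of {\it transitive} systems under proximal and distal maps underlies Bronstein's characterization of PI extensions \cite{Br77} and the lifting of disjointness in \cite{BHM00,DSY12}. Section \ref{s-sep} develops a form of it for systems which are not transitive. Lemma \ref{mcm} is an argument of McMahon \cite{Mc78}. Lemma \ref{unique} is a case of Berg's quasi-disjointness \cite{Be71}, see also \cite{MRR20}. A topological quasi-disjointness of PI systems, due to Xu and Ye \cite{XY}, is close to the case of Proposition \ref{PI-sep} with $d=1$ and trivial base. We quote that work from memory and do not use it.
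\end{rem}

\begin{rem}
We do not decide Richter's question for arbitrary minimal systems, nor Katznelson's question for distal ones. For a general pattern, the step obtained in our proof of Theorem \ref{thmb} may depend on the open sets involved.
\end{rem}

\subsection{The organization of the paper}
Section 2 collects definitions and facts which hold in all minimal systems. Section 3 contains the separation property of PI extensions on which the paper rests. Theorems \ref{thma} and \ref{thmb} are proved in Sections 4 and 5. Section 6 proves Theorem \ref{thmc} and summarizes the results.

\section{Preliminary}

\subsection{The general notions}
The group $G$ acts diagonally on powers of $X$, and $GW=\bigcup_{g\in G}T^gW$. A point is {\it minimal} if its orbit closure is a minimal set. We often use that a minimal set which meets a closed invariant set is contained in it. A factor map between minimal systems is {\it semi-open}, that is, images of non-empty open sets have non-empty interior.

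A set $A$ is an $R$-sequence for a minimal system $(X,T)$ if and only if it meets $N(U,V)$ for all non-empty open $U,V$ (see \cite[Lemma 3.2]{GQXY}). Indeed, if $x$ has a dense orbit along $A$ then so does every $T^jx$, and the converse follows from Baire's theorem.

Let $X$ be minimal and fix a pattern $p$. For $n\in\Z$ put
\[\Gamma_n=\{(T^{p_0(n)}x,\ldots,T^{p_d(n)}x):x\in X\}\subset X^{d+1}.\]
Since $G$ is abelian, $\Gamma_n$ is a minimal set. For a box $U$ we have
\[N_p(U)=\{n:\Gamma_n\cap U\ne\emptyset\}.\]
A factor map $X\to Y$, applied in each coordinate, sends $\Gamma_n$ onto the corresponding subset of $Y^{d+1}$.

\subsection{PI extensions}\label{ss-PI}
Points $x,x'$ are {\it proximal} if $\inf_g\rho(T^gx,T^gx')=0$, where $\rho$ is the metric. A factor map is {\it proximal} if any two points of a fiber are proximal. It is {\it distal} if no two distinct points of a fiber are proximal.

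A {\it tower} over $Y$ is an inverse system $(X_\beta)_{\beta\le\eta}$ of systems and factor maps, indexed by a countable ordinal, such that $X_0=Y$, each $X_{\beta+1}\to X_\beta$ is proximal or distal, and $X_\beta=\varprojlim_{\gamma<\beta}X_\gamma$ at limit ordinals. An extension $\pi:X\to Y$ of minimal systems is {\it PI} if there are a tower of minimal systems over $Y$ and a factor map $\theta:X_\eta\to X$ such that $\pi\circ\theta$ is the map $X_\eta\to Y$ of the tower. Equicontinuous extensions are distal, so this includes the usual definition.

If $X$ is a PI system, then every factor map $\pi:X\to Y$ is PI. To see this, take a tower over a point with $\theta:X_\eta\to X$, and replace $X_\beta$ by the image of $X_\eta$ in $X_\beta\times Y$.

\subsection{Some subsets of $\Z$}
We call $B\subset\Z$ {\it syndetic} if it meets every sufficiently long interval of $\N$. This property is invariant under translations. For $E\subset\N$ let $FS(E)$ be the set of non-empty finite sums of distinct elements of $E$. A set is $IP_r^*$ (resp. $IP^*$) if it meets $FS(E)$ whenever $|E|=r$ (resp. $E$ is infinite). Clearly $IP_r^*$ sets are $IP^*$. Every $IP^*$ set is syndetic, and the intersection of two $IP^*$ sets is $IP^*$ \cite[Chapter 9]{Fu81}.

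An {\it $s$-step nilsystem} $(M,R)$ is a translation on the quotient of an $s$-step nilpotent Lie group by a discrete cocompact subgroup. The sets $\{n:R^ny\in W\}$, with $y\in M$ and $W\subset M$ open, form a base of the Nil$_s$ topology. This topology is translation invariant, and for $s=1$ it is the Bohr topology. Nilsystems are distal, and the return times of a distal point to any of its neighborhoods form an $IP^*$ set \cite[Theorem 9.11]{Fu81}. Hence
\begin{equation}\label{eq-nilip}
B-m\text{ is }IP^*\text{ whenever $B$ is nil-Bohr open and }m\in B.
\end{equation}

We need three known theorems. Write $[r]=\{1,\ldots,r\}$.

\begin{thm}[Polynomial Hales--Jewett theorem, \cite{BL99}]\label{phj}
For all $c,D,d\in\N$ there is $r\in\N$ with the following property. For every $c$-coloring of the subsets of $[r]^D\times[d]$ there are a non-empty $\gamma\subset[r]$ and a set $a\subset[r]^D\times[d]$ disjoint from $\gamma^D\times[d]$, such that $a$ and the sets $a\cup(\gamma^D\times\{i\})$, $i\in[d]$, have the same color.
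\end{thm}

\begin{thm}[{\cite[Theorem 2.6]{HK11}}]\label{hk}
If $S$ is an $IP_{s+1}^*$ set, then there are a Nil$_s$ open set $B\ni0$ and intervals $I_j\subset\N$ with $|I_j|\to\infty$ such that $B\cap I_j\subset S$ for all $j$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{HSY16}}]\label{hsy}
Let $p(n)=(0,n,\ldots,dn)$.
\begin{enumerate}
\item Every Nil$_d$ neighborhood of $0$ contains $N_p(W^{d+1})$ for some non-empty open subset $W$ of some minimal $d$-step nilsystem.
\item If $(X,T)$ is minimal and $W\subset X$ is non-empty and open, then there is a Nil$_d$ open set $B\ni0$ such that $B\setminus N_p(W^{d+1})$ has zero upper Banach density.
\end{enumerate}
\end{thm}

\subsection{Return sets in arbitrary minimal systems}
The next lemma is a standard consequence of these theorems.

\begin{lem}\label{general}
Let $X$ be minimal, $p$ a pattern, $U$ a box and $m\in N_p(U)$.
\begin{enumerate}
\item $N_p(U)-m$ is $IP_r^*$ for some $r$.
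\item There is a nil-Bohr open set $B\ni m$ such that $B\setminus N_p(U)$ is not syndetic. If $k=1$ and $p(n)=(0,n,\ldots,dn)$, then $B$ can be taken Nil$_d$ open.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W=\bigcap_iT^{-p_i(m)}U_i\neq\emptyset$ and $q_i(n)=p_i(m+n)-p_i(m)$. Then $q$ is a pattern, $q_i(0)=0$, and
\[N_q(W^{d+1})\subset N_p(U)-m.\]

(1) By minimality $X=\bigcup_{j=1}^cT^{-g_j}W$ for some $g_1,\ldots,g_c\in G$. Let $D\ge1$ bound the degrees of the $q_i$, and take $r$ from Theorem \ref{phj}. Let $n_1,\ldots,n_r\in\N$ be distinct and write $n_\gamma=\sum_{j\in\gamma}n_j$. With $\Delta_hq(n)=q(n+h)-q(n)$ we have
\[q_i(n_\gamma)=\sum_{\beta\subset\gamma,\ 1\le|\beta|\le D}c_{\beta,i},\qquad c_{\beta,i}=\Big(\prod_{j\in\beta}\Delta_{n_j}\Big)q_i(0)\in G.\]
For each $\beta\subset[r]$ with $1\le|\beta|\le D$ choose one $t_\beta\in[r]^D$ whose set of entries is $\beta$. Give $(t_\beta,i)$ the weight $c_{\beta,i}$, and give all other points of $[r]^D\times[d]$ the weight $0$. If $w(a)$ is the total weight of a set $a$, then $w(\gamma^D\times\{i\})=q_i(n_\gamma)$.

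Fix $x\in X$ and color $a$ by the least $j$ with $T^{g_j+w(a)}x\in W$. Let $a$ and $\gamma$ be given by Theorem \ref{phj}, with color $j$. Then $y=T^{g_j+w(a)}x$ satisfies $T^{q_i(n_\gamma)}y\in W$ for $0\le i\le d$. So $n_\gamma\in N_q(W^{d+1})$.

(2) The first assertion follows from (1) and Theorem \ref{hk}. In the second case $q=p$, and Theorem \ref{hsy}(2) applies.
\end{proof}

\section{Invariant open sets in PI extensions}\label{s-sep}

\subsection{Separating factor maps}
The systems in this subsection need not be minimal or transitive.

\begin{defn}
A factor map $\pi:Z\to Z'$ is {\it separating} if the following holds. Let $\Omega\subset Z$ be a closed invariant set in which the minimal points are dense, and let $C\subsetneq\Omega$ be closed and invariant. Then there is a non-empty invariant set $O\subset\Omega$, open in $\Omega$, with
\begin{equation}\label{eq-sep}
\pi(\ol O\cap C)\neq\pi(\ol O).
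\end{equation}
\end{defn}

When $Z'$ is a point, \eqref{eq-sep} says that $\ol O$ misses $C$. Note that the minimal points are dense in $\ol O$, and hence in every factor of $\ol O$. In the next four proofs, $\Omega$ and $C$ are as in the definition.

\begin{lem}\label{prox}
Proximal factor maps are separating.
\end{lem}

\begin{proof}
Choose a minimal point $z\in\Omega\setminus C$. Its orbit closure is disjoint from $C$, so $z$ is proximal to no point of $C$. Thus $\pi(z)\notin\pi(C)$, and we can take $O=\Omega$.
\end{proof}

\begin{lem}\label{dist}
Distal factor maps are separating.
\end{lem}

\begin{proof}
Let $\mathcal W$ be a countable base of $\Omega$. For $W\in\mathcal W$, the boundary of $GW$ in $\Omega$ is nowhere dense. By Baire's theorem there is $z\in\Omega\setminus C$ lying on none of these boundaries. Let $W_1\supset W_2\supset\cdots$ be a base of open neighborhoods of $z$ in $\Omega$, and put $O_j=GW_j$.

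\medskip
\noindent{\bf Claim.} $\bigcap_j\ol{O_j}$ is contained in the orbit closure of $z$.
\medskip

Let $c\in\bigcap_j\ol{O_j}$ and $c\in W\in\mathcal W$. Then $W$ meets every $GW_j$, so $GW$ meets every $W_j$. Hence $z\in\ol{GW}$, and $z\in GW$ by the choice of $z$. So the orbit of $z$ meets $W$, which proves the Claim.

Suppose that \eqref{eq-sep} fails for every $O_j$. Then the decreasing compact sets $\ol{O_j}\cap C\cap\pi^{-1}(\pi(z))$ are non-empty, and have a common point $c$. By the Claim, $c=ez$ for some $e$ in the enveloping semigroup $E$ of $Z$. Put
\[F=\{f\in E:\pi(fz)=\pi(z)\}.\]
This set is closed and contains $e$. It is a semigroup, because $\pi(fz')$ depends only on $f$ and $\pi(z')$. Therefore $Fe$ is a compact subsemigroup of $F$, and it contains an idempotent $u=fe$ by the Ellis--Numakura lemma. The points $z$ and $uz$ are proximal and lie in one fiber, so they are equal. Then $z=fez=fc\in C$, a contradiction.
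\end{proof}

\begin{lem}\label{tower}
If $(Z_\beta)_{\beta\le\eta}$ is a tower, then $Z_\eta\to Z_0$ is separating.
\end{lem}

\begin{proof}
We begin with an observation about a composition $\pi=\pi_2\circ\pi_1$ of factor maps.

\medskip
\noindent{\bf Claim.} If $\pi_2$ is separating and some non-empty open invariant $O\subset\Omega$ satisfies \eqref{eq-sep} for $\pi_1$, then some such set satisfies \eqref{eq-sep} for $\pi$.
\medskip

Apply the definition to $\pi_2$, with $\Omega_1=\pi_1(\ol O)$ and $C_1=\pi_1(\ol O\cap C)$. We get a non-empty open invariant $O_1\subset\Omega_1$ with $\pi_2(\ol{O_1}\cap C_1)\ne\pi_2(\ol{O_1})$. Let $O'=O\cap\pi_1^{-1}(O_1)$. Since $\pi_1(O)$ is dense in $\Omega_1$, the set $\pi_1(O')=\pi_1(O)\cap O_1$ is dense in $O_1$. Thus $O'\neq\emptyset$ and $\pi_1(\ol{O'})=\ol{O_1}$. Hence
\[\pi(\ol{O'}\cap C)\subset\pi_2(\ol{O_1}\cap C_1)\subsetneq\pi_2(\ol{O_1})=\pi(\ol{O'}),\]
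and the Claim follows.

We now show by induction that $Z_\beta\to Z_0$ is separating. This is clear for $\beta=0$. The successor step follows from the Claim and Lemmas \ref{prox} and \ref{dist}. Let $\beta$ be a limit ordinal, $C\subsetneq\Omega\subset Z_\beta$ and $z\in\Omega\setminus C$. By compactness there is $\gamma<\beta$ such that the map $\pi_1:Z_\beta\to Z_\gamma$ satisfies $\pi_1(z)\notin\pi_1(C)$. The Claim applies with $O=\Omega$.
\end{proof}

\begin{lem}\label{factor}
Let $\theta:\widetilde Z\to Z$ and $\pi:Z\to Z'$ be factor maps. If $\pi\circ\theta$ is separating, then so is $\pi$.
\end{lem}

\begin{proof}
By Zorn's lemma and compactness there is a set $\widetilde\Omega$ which is minimal, under inclusion, among the closed invariant sets mapped by $\theta$ onto $\Omega$. From now on we restrict $\theta$ to $\widetilde\Omega$. Every minimal subset of $\Omega$ is the image of a minimal subset of $\widetilde\Omega$. So the closure of the set of minimal points of $\widetilde\Omega$ maps onto $\Omega$, and therefore equals $\widetilde\Omega$.

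For a non-empty open invariant $P\subset\widetilde\Omega$ put $P^\flat=\Omega\setminus\theta(\widetilde\Omega\setminus P)$. This set is open and invariant, it is non-empty by the choice of $\widetilde\Omega$, and $\theta^{-1}(P^\flat)\subset P$. Moreover $\theta^{-1}(P^\flat)$ is dense in $P$. Otherwise $Q=P\setminus\ol{\theta^{-1}(P^\flat)}$ would be non-empty, open and invariant, and the non-empty set $\theta^{-1}(Q^\flat)$ would lie in both $Q$ and $\theta^{-1}(P^\flat)$. It follows that $\theta(\ol P)=\ol{P^\flat}$.

By assumption we can choose $P$ with $\pi\theta(\ol P\cap\theta^{-1}C)\ne\pi\theta(\ol P)$. Since $\theta(\ol P\cap\theta^{-1}C)=\theta(\ol P)\cap C$, the set $O=P^\flat$ satisfies \eqref{eq-sep}.
\end{proof}

\begin{prop}\label{PI-sep}
If $\pi:X\to Y$ is a PI extension of minimal systems, then the induced map $X^{d+1}\to Y^{d+1}$ is separating for every $d$.
\end{prop}

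\begin{proof}
A finite power of a distal factor map is distal. A finite power of a proximal factor map is proximal: given two tuples in one fiber, we can pass repeatedly to points of the orbit closure of the pair and make the coordinates agree one after another. Finite powers also commute with inverse limits. So the $(d+1)$-th power of a tower is a tower, and Lemmas \ref{tower} and \ref{factor} apply.
\end{proof}

\subsection{A separation lemma for return sets}
We apply Proposition \ref{PI-sep} to the minimal sets $\Gamma_n$. The next lemma turns a {\it single} missing return time into a whole return set of missing times. This is what allows us to remove exceptional sets.

\begin{lem}\label{key}
Let $\pi:X\to Y$ be a PI extension of minimal systems, $p$ a pattern and $U\subset X^{d+1}$ a box. Let $I\subset\Z$ meet $N_p(U)$. Then there are boxes $U'\subset X^{d+1}$ and $V\subset Y^{d+1}$ such that
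\begin{enumerate}
\item $I\cap N_p(U')\ne\emptyset$ and $\pi(U')\subset V$, so that $N_p(U')\subset N_p(V)$;
\item for each $m\in(I\cap N_p(V))\setminus N_p(U)$ there is a box $U''\subset X^{d+1}$ with
\[m\in N_p(U'')\quad\text{and}\quad I\cap N_p(U')\cap N_p(U'')=\emptyset.\]
\end{enumerate}
\end{lem}

\begin{proof}
We write $\pi$ also for the induced map on $X^{d+1}$. Let
\[\Omega=\ol{\bigcup_{n\in I}\Gamma_n},\qquad C=\Omega\setminus GU.\]
The minimal points are dense in $\Omega$, and $C\ne\Omega$ because $I$ meets $N_p(U)$. Take $O$ from Proposition \ref{PI-sep} and put $D=\pi(\ol O\cap C)$. The set $D$ is closed and does not contain $\pi(\ol O)$, so $O\setminus\pi^{-1}(D)$ is non-empty and open in $\Omega$. It therefore contains a point $z$ of some $\Gamma_n$ with $n\in I$. Choose a box $V\ni\pi(z)$ disjoint from $D$, and then a box $U'\ni z$ with $\pi(U')\subset V$ and $U'\cap\Omega\subset O$. This gives (1).

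Let $m$ be as in (2). The invariant set $\Gamma_m\subset\Omega$ misses $U$, so $\Gamma_m\subset C$. If $\Gamma_m$ met $\ol O$, it would lie in $\ol O\cap C$. Then $\pi(\Gamma_m)\subset D$ would miss $V$, although $m\in N_p(V)$. Hence there is a box $U''$ which meets $\Gamma_m$ and misses $\ol O$. If $n\in I\cap N_p(U')$, then $\Gamma_n$ meets $O$. So $\Gamma_n\subset\ol O$ and $n\notin N_p(U'')$.
\end{proof}

\section{$R$-sequences and the proof of Theorem \ref{thma}}

In this section $k=1$ and $p(n)=(0,n)$. Thus $\Gamma_n$ is the graph of $T^n$, and $N_p(U_0\times U_1)=N(U_0,U_1)$. Let $\kappa:X\to X_{eq}$ be the factor map. We include a proof of the following known lemma.

\begin{lem}\label{mcm}
Let $(X,T)$ be minimal, and let $J\subset X\times X$ be a closed invariant set containing a box $U_0\times U_1$. Let $W_i$ be the interior of $\kappa(U_i)$. Then $\kappa^{-1}(W_0)\times\kappa^{-1}(W_1)\subset J$.
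\end{lem}

\begin{proof}
Let $\mu$ be an invariant probability measure. It has full support. Put $J[x]=\{x':(x,x')\in J\}$. The function $x\mapsto\mu(J[x])$ is upper semi-continuous and invariant, hence constant.

Given $x$ and $\ep>0$, take an open set $W\supset J[x]$ with $\mu(W\setminus J[x])<\ep$. For $y$ near $x$ we have $J[y]\subset W$, and so $\mu(J[x]\triangle J[y])<2\ep$. Thus $\Phi(x)=1_{J[x]}$ is a continuous map from $X$ to $L^1(\mu)$. Since $\Phi(Tx)=\Phi(x)\circ T^{-1}$, it is a factor map onto an isometric system. Hence $\Phi$ is constant on the fibers of $\kappa$.

Let $x\in U_0$ and $\kappa(y)=\kappa(x)$. The open set $U_1\setminus J[y]$ is contained in the null set $J[x]\setminus J[y]$, so it is empty. This shows that $\kappa^{-1}(W_0)\times U_1\subset J$. Now apply the same argument to this box, with the coordinates exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
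Write $\kappa=\kappa'\circ\pi$ and $U=U_0\times U_1$. By minimality $N_p(U)\ne\emptyset$. Lemma \ref{key} with $I=\Z$ gives boxes $U'=U_0'\times U_1'$ and $V'=V_0'\times V_1'$. Let $W_i$ be the interior of $\kappa(U_i')$, which is non-empty by semi-openness, and put
\[V_i=V_i'\cap(\kappa')^{-1}(W_i),\qquad i=0,1.\]
These open sets are non-empty, since $V_i\supset\pi(U_i'\cap\kappa^{-1}(W_i))$.

Suppose that $m\in N(V_0,V_1)\setminus N(U_0,U_1)$, and take $U''$ from Lemma \ref{key}(2). The set $\Gamma_m$ meets $\kappa^{-1}(W_0)\times\kappa^{-1}(W_1)$, which lies in $J=\ol{GU'}$ by Lemma \ref{mcm}. So $\Gamma_m\subset J$. As $U''$ meets $\Gamma_m$, the open set $U''\cap GU'$ is non-empty. By minimality $\bigcup_n\Gamma_n$ is dense in $X\times X$, so some $\Gamma_n$ meets $U''\cap GU'$. Then $n\in N_p(U')\cap N_p(U'')$, a contradiction. Hence $N(V_0,V_1)\subset N(U_0,U_1)$.

It follows that an $R$-sequence for $Y$ is one for $X$. The converse holds for any factor map.
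\end{proof}

\begin{proof}[Proof of Corollaries A-1 and A-2]
If $X$ is PI then $\kappa$ is a PI extension, so $X$ and $X_{eq}$ have the same $R$-sequences. Those of the rotation $(K,\alpha)$ are the sets $A$ with $A\alpha$ dense in $K$. This proves Corollary A-1.

If $X$ is also totally minimal, then so is $(K,\alpha)$, and the dual group of $K$ is torsion free. So $K$ is an inverse limit of tori, and a subset of $K$ is dense when its images in these tori are dense. Conversely, minimal rotations of tori are totally minimal and PI. This proves the equivalence in Corollary A-2. Finally, the mean ergodic theorem along $A=\{a_1,a_2,\ldots\}$ for irrational rotations gives $\frac1N\sum_{j\le N}e^{2\pi ia_jt}\to0$ for all irrational $t$. The last assertion follows from Weyl's criterion.
\end{proof}

\section{Polynomial orbits and the proof of Theorem \ref{thmb}}

\subsection{The relative theorem}
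Let $\tau$ denote the nil-Bohr topology. If $k=1$ and $p(n)=(0,n,\ldots,dn)$, we also allow $\tau$ to be the Nil$_d$ topology.

\begin{thm}\label{relative}
Let $\pi:X\to Y$ be a PI extension of minimal systems, $p$ a pattern and $U\subset X^{d+1}$ a box. Let $I$ be a $\tau$-open set which meets $N_p(U)$. Then there are a $\tau$-open set $B\subset I$ and a box $V\subset Y^{d+1}$ with
\[\emptyset\ne B\cap N_p(V)\subset N_p(U).\]
\end{thm}

\begin{proof}
Take $U'$ and $V$ from Lemma \ref{key}, and choose $m_0\in I\cap N_p(U')$. By Lemma \ref{general}(2) there is a $\tau$-open set $B\ni m_0$ such that $B\setminus N_p(U')$ is not syndetic. Replacing $B$ by $B\cap I$, we may assume that $B\subset I$. We have $m_0\in B\cap N_p(V)$.

Suppose that some $m\in B\cap N_p(V)$ is not in $N_p(U)$. By Lemma \ref{key}(2) there is a box $U''$ with
\[m\in B\cap N_p(U'')\subset B\setminus N_p(U').\]
By \eqref{eq-nilip} and Lemma \ref{general}(1), both $B-m$ and $N_p(U'')-m$ are $IP^*$. Their intersection is therefore syndetic. Then $B\setminus N_p(U')$ is syndetic, a contradiction.
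\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Let $Y$ be a point in Theorem \ref{relative}. Then $N_p(V)=\Z$. So every $\tau$-open set which meets $N_p(U)$ contains a non-empty $\tau$-open subset of $N_p(U)$.
\end{proof}

\subsection{Orbits along nil-Bohr dense sets}

\begin{proof}[Proof of Corollary B-1]
Let $A$ be $\tau$-dense and fix $p$. For a product $W$ of $d$ sets from a countable base of $X$, and for $S\subset\Z$, consider the open set
\[X_S(W)=\{x:(T^{p_1(n)}x,\ldots,T^{p_d(n)}x)\in W\text{ for some }n\in S\}.\]
If an open set $U_0$ meets $X_\Z(W)$, then $N_p(U_0\times W)\neq\emptyset$. By Theorem \ref{thmb} this return set meets $A$, so $U_0$ meets $X_A(W)$. Hence $X_\Z(W)\setminus X_A(W)$ lies in the boundary of $X_A(W)$. Outside these countably many closed nowhere dense sets, \eqref{eq-orb} holds. There are countably many patterns, so we obtain (1) and the sufficiency in (2).

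Now let $p(n)=(0,n,\ldots,dn)$, and let $B$ be a Nil$_d$ open set with $m\in B$. By Theorem \ref{hsy}(1) there is a non-empty open subset $W$ of a minimal nilsystem with $N_p(W^{d+1})\subset B-m$. This system is PI. If \eqref{eq-orb} holds at some $x\in W$, then there is $a\in A$ with $T^{ia}x\in T^{im}W$ for $1\le i\le d$. Then $a-m\in N_p(W^{d+1})$, so $a\in B$. This proves the necessity in (2).
\end{proof}

In Theorem \ref{thmb} one cannot assert that $N_p(U)$ is open, even for distal systems.

\begin{ex}\label{ex-al}
We use Alweiss's construction in the form given by Green \cite[Theorem 1.1 and Section 2]{Gr26}. Write $e(t)=e^{2\pi it}$. There are $\alpha_j>0$ with $\sum_j\alpha_j<\infty$, and a set $S\subset\N$ meeting every nil-Bohr neighborhood of $0$, such that $f(n)=\sum_j(e(n\alpha_j)-1)$ satisfies
\begin{equation}\label{eq-al}
1\le|f(l)-2f(l+n)+f(l+2n)|\le5\qquad(l\in\N,\ n\in S).
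\end{equation}
On $\T^\N\times(\mathbb C/8\Z[i])$ consider the distal homeomorphism
\[T(x,w)=\Big(x+\alpha,\ w+\sum_je(x_j)(e(\alpha_j)-1)\Big).\]
The orbit closure $X$ of $(0,0)$ is minimal, and $T^n(0,0)=(n\alpha,f(n))$. Let $W$ be the set of $(x,w)\in X$ with $w$ at distance less than $1/8$ from $0$, and let $p(n)=(0,n,2n)$. If $n\in N_p(W^3)$, then for some $l\in\N$ the number $f(l)-2f(l+n)+f(l+2n)$ is within $1/2$ of $8\Z[i]$. By \eqref{eq-al}, $n\notin S$. So $0$ belongs to $N_p(W^3)$ but not to its nil-Bohr interior.
\end{ex}

\section{Counterparts in ergodic theory and summary of the results}

\subsection{Measurably distal systems}
We refer to \cite{Gl03} for the standard facts on joinings, distal extensions and entropy used below. Let $(X,\mu,T)$ be ergodic, with Kronecker factor $\kappa:X\to(K,\alpha)$ and disintegration $\mu=\int_K\mu_z\,dz$. For $u\in K$ put
\[\lambda_u=\int_K\mu_z\times\mu_{z+u}\,dz.\]
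Every $T\times T$-invariant function in $L^2(\mu\times\mu)$ is a function of $\kappa(x')-\kappa(x)$. So $\mu\times\mu=\int_K\lambda_u\,du$ is the ergodic decomposition, and $\lambda_u$ is ergodic for almost every $u$.

\begin{lem}\label{unique}
Let $(X,\mu,T)$ be measurably distal and let $\lambda_u$ be ergodic. Then $\lambda_u$ is the only self-joining $\lambda$ of $X$ for which $\kappa(x')=\kappa(x)+u$ almost surely.
\end{lem}

\begin{proof}
There is a countable tower of factors $X_\beta$ from $X_0=K$ to $X$, with inverse limits at limit ordinals, in which $X_{\beta+1}=X_\beta\times H/L$ is a skew product. Here $H$ is a compact metric group depending on $\beta$, $L$ is a closed subgroup, and the fibers carry Haar measure. We show by induction that $\lambda$ and $\lambda_u$ have the same image on $X_\beta\times X$. This is clear for $\beta=0$ and passes to limit ordinals.

Suppose that both have the image $\nu$ on $X_\beta\times X$. Let $\lambda'$ and $\lambda_u'$ be their images on $X_{\beta+1}\times X$. Then $\lambda_u'$ is the product of $\nu$ with Haar measure on $H/L$, and it is ergodic. Lift $\lambda'$ to the right $L$-invariant measure on $X_\beta\times H\times X$. For $h\in H$ let $\lambda^h$ be the image of this lift under $(y,g,x')\mapsto(y,ghL,x')$.

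The cocycle acts on the left, so each $\lambda^h$ is invariant. Also $\int_H\lambda^h\,dh=\lambda_u'$. By ergodicity $\lambda^h=\lambda_u'$ for almost every $h$. For bounded measurable $f$ on $X_\beta\times X$ and continuous $\varphi$ on $H/L$, the integral $\int f\otimes\varphi\,d\lambda^h$ is continuous in $h$. So $\lambda^h=\lambda_u'$ for all $h$. Taking $h$ to be the identity gives $\lambda'=\lambda_u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc}(1)]
Assume that $A\alpha$ is dense and $\mu(C)\mu(D)>0$. Choose $u$ such that $\lambda_u$ is ergodic and $\lambda_u(C\times D)>0$, and choose $a_j\in A$ with $a_j\alpha\to u$. The space of self-joinings is compact and metrizable for convergence on measurable rectangles. So we may assume that the graph joinings $(\mathrm{id},T^{a_j})_*\mu$ converge to a self-joining $\lambda$. Testing against continuous functions on $K\times K$ shows that $\kappa(x')=\kappa(x)+u$ holds $\lambda$-almost surely. By Lemma \ref{unique},
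\[\mu(C\cap T^{-a_j}D)\longrightarrow\lambda_u(C\times D)>0.\]

Conversely, if $A\alpha$ is not dense, there are non-empty open $V_0,V_1\subset K$ such that $V_1-V_0$ misses $A\alpha$. The sets $C=\kappa^{-1}(V_0)$ and $D=\kappa^{-1}(V_1)$ show that $A$ is not strongly Poincar\'e for $X$.
\end{proof}

\subsection{Systems of zero entropy}

\begin{proof}[Proof of Theorem \ref{thmc}(2)]
Let $(X,\mu,T)$ be ergodic, with $\mu(C)\mu(D)>0$ and $\mu(C\cap T^{-a}D)=0$ for all $a\in A$. Choose $n$ such that $B=C\cap T^{-n}D$ has positive measure, and let $S=\{|a-n|:a\in A\}$. Then $\mu(B\cap T^{-s}B)=0$ for $s\in S$. In particular $0\notin S$.

Let $\mathcal B_s$ be the $\sigma$-algebra generated by the sets $T^{-j}B$ with $j\ge s$. By the Rokhlin--Sinai theorem, the tail $\Pi=\bigcap_s\mathcal B_s$ is an invariant $\sigma$-algebra of zero entropy. Put
\[g=\E(1_B\mid\Pi),\qquad g_s=\E(1_B\mid\mathcal B_s),\qquad \delta_s=\E(|g_s-g|\mid\Pi).\]
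By the reverse martingale theorem and conditional dominated convergence, $\delta_s\to0$ almost everywhere. Since $1_B\circ T^s$ is $\mathcal B_s$-measurable, for $s\in S$ we have
\[0=\E\big(1_B\cdot(1_B\circ T^s)\mid\Pi\big)=\E\big(g_s\cdot(1_B\circ T^s)\mid\Pi\big)\ge g\cdot(g\circ T^s)-\delta_s.\]
Choose $c>0$ and $M\in\N$ such that
\[B'=\{x:g(x)\ge c\text{ and }\delta_s(x)<c^2\text{ for all }s\ge M\}\in\Pi\]
has positive measure. Then $\mu(B'\cap T^{-s}B')=0$ for all $s\in S$ with $s\ge M$.

Let $R$ be the product of the factor defined by $\Pi$ with the rotation by $1$ on $\Z/M\Z$, and let $B''=B'\times\{0\}$. Then $B''\cap R^{-s}B''$ is null for every $s\in S$. The product has finitely many ergodic components, all of zero entropy, and one of them gives $B''$ positive measure. In that component $B''\cap R^{-a}(R^nB'')$ is null for all $a\in A$. So $A$ is not strongly Poincar\'e for it.
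\end{proof}

\subsection{Summary of the results}
The table lists the sets which have the stated property in every system of the stated class.

\medskip
\begin{center}
\begin{tabular}{|m{4.0cm}|m{3.0cm}|m{3.6cm}|m{2.6cm}|}
\hline
Property & Class of systems & Sets & Reference\\ \hline
$R$-sequence & minimal distal, or minimal PI & Bohr dense & Corollary A-1\\ \hline
$R$-sequence & totally minimal PI & dense in all minimal toral rotations & Corollary A-2\\ \hline
\eqref{eq-orb} at generic points for $p(n)=(0,n,\ldots,dn)$ & minimal PI & Nil$_d$ dense & Corollary B-1\\ \hline
strongly Poincar\'e & ergodic distal & Bohr dense & Theorem \ref{thmc}(1)\\ \hline
strongly Poincar\'e & ergodic, zero entropy & strongly Poincar\'e for all ergodic systems & Theorem \ref{thmc}(2)\\ \hline
\end{tabular}
\end{center}

\medskip
Griesmer \cite{Gri21} constructed a Bohr dense subset of $\Z$ which is not a set of measurable recurrence, so the last two rows describe different families. Thus along the chain of classes
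\[\text{discrete spectrum}\ \subset\ \text{distal}\ \subset\ \text{zero entropy}\ \subset\ \text{all ergodic systems},\]
the family of strongly Poincar\'e sets changes exactly once, at the middle inclusion. Corollary A-1 is the topological counterpart for the first inclusion. We do not know the counterpart for the last one.

\begin{ques}
If $A$ is an $R$-sequence for all minimal systems of zero topological entropy, is it an $R$-sequence for all minimal systems?
\end{ques}

\end{document}
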